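\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Gr}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\Res}{\mathcal R}
\newcommand{\ii}{\mathbf i}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\renewcommand{\qedsymbol}{\rule{2.2mm}{2.2mm}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{nb}{Remark}[section]

\title{\bf Blow-up faster than the ODE rate for semilinear wave systems in the superconformal regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the focusing system
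\[
\partial_t^2u-\Delta u=|u|^{p-1}u+\nabla G(u),\qquad x\in\R^n,\quad u(x,t)\in\R^N,\quad n\ge2 .
\]
For the scalar equation with $p\le p_c=1+\frac4{n-1}$, blow-up at a non-characteristic point follows the ODE rate $(T-t)^{-2/(p-1)}$, even under lower-order perturbations. The same rate has been conjectured between $p_c$ and the Sobolev exponent. We show that for systems it fails on this whole range. For every $\sigma$ with $\frac2{p-1}<\sigma<\frac{n+1}{p+1}$, we construct a potential $G$ and a solution, with smooth compactly supported data, which has size $(T-t)^{-\sigma}$ at a non-characteristic point. The potential can be taken smooth and of lower order, or homogeneous and arbitrarily small in $C^k$. The upper limit $\frac{n+1}{p+1}$ is optimal. Thus, for this class of systems, the conformal exponent is the exact threshold for the ODE blow-up exponent, and the superconformal bounds of Killip--Stovall--Vi\c san and Hamza--Zaag cannot be improved by a uniform power. The construction needs $N$ large, and the scalar conjecture remains open.
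\end{abstract}

\section{Introduction}

\subsection{Motivation of the problem}

We study the blow-up rate for the semilinear wave system
\begin{equation}\label{gen}
\left\{
\begin{array}{l}
\partial_t^2u=\Delta u+|u|^{p-1}u+\nabla G(u),\\[2pt]
(u,\partial_tu)|_{t=0}=(u_0,u_1)\in H^1_{loc}\times L^2_{loc}(\R^n;\R^N),
\end{array}
\right.
\end{equation}
in dimension $n\ge2$. Our main interest is the superconformal, Sobolev subcritical range
\begin{equation}\label{range}
p_c:=1+\frac4{n-1}<p<p_S:=1+\frac4{n-2}\qquad(p_S=\infty\text{ if }n=2).
\end{equation}
The potential $G\in C^2(\R^N)$ is a perturbation of one of two kinds:
\begin{itemize}
\item[(H1)] \emph{lower order}: $|D^jG(z)|\le C(1+|z|)^{q+1-j}$ for $j\le2$, where $1<q<p$;
\item[(H2)] \emph{homogeneous}: $G(z)=|z|^{p+1}\Gamma(z/|z|)$, where $\Gamma$ is $C^2$ and $|\Gamma|<\frac1{p+1}$.
\end{itemize}
For $p<p_S$, the local Cauchy theory in the energy space and uniqueness in light cones hold as in the scalar case (see \cite[Section 2]{KSV}). A solution which is not global has a maximal influence domain $\{0\le t<T(x)\}$, where $x\mapsto T(x)$ is $1$-Lipschitz \cite{Al}. The point $x_0$ is \emph{non-characteristic} if, for some $\delta_0\in(0,1)$,
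\begin{equation}\label{nonchar}
T(x)\ge T(x_0)-\delta_0|x-x_0|\quad\text{for $x$ near $x_0$}.
\end{equation}

Consider first $N=1$, $G=0$ and $1<p\le p_c$. Using the Lyapunov functional of Antonini and Merle \cite{AM}, Merle and Zaag \cite{MZ1,MZ2,MZ3} proved that at a non-characteristic point, with $\tau=T(x_0)-t$,
\begin{equation}\label{typeI}
\tau^{\frac2{p-1}-\frac n2}\Big(\|u(t)\|_{L^2(B(x_0,\tau))}+\tau\|(\partial_tu,\nabla u)(t)\|_{L^2(B(x_0,\tau))}\Big)\le C .
\end{equation}
This is the rate of the ODE $u''=u^p$. It is called Type~I, and faster blow-up is called Type~II. Estimate \eqref{typeI} is very robust. It holds for vector-valued solutions \cite{AZ}, and it survives lower-order perturbations \cite{HZa,HZb}. It also has an analogue for the nonlinearity $|u|^{p-1}u\ln^a(2+u^2)$, proved by Hamza and Zaag \cite{HZc} for $p<p_c$, and by Hamza \cite{H} for $p=p_c$ and $a<0$. The latter paper presents its result as a step towards the range \eqref{range}.

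In that range the known general estimates are much weaker. For a non-characteristic point, set
\begin{equation}\label{defI}
\mathcal I(t)=\int_t^{\frac{t+T(x_0)}2}\!\!\int_{B(x_0,T(x_0)-t')}\big(|\partial_tu|^2+|\nabla u|^2\big)\dd x\dd t' .
\end{equation}
The ODE rate would give $\mathcal I(t)\le C\tau^{\,n-1-\frac4{p-1}}$, with a positive exponent. For the scalar equation, Killip, Stovall and Vi\c san \cite{KSV} showed that $\mathcal I$ is bounded. Hamza and Zaag proved that $\mathcal I\to0$ \cite{HZ13}, and later that $\mathcal I\le C_a|\ln\tau|^{-a}$ for all $a>0$ \cite{HZ25}. In \cite{HZ25} they conjecture that the true rate is the ODE rate. Kaabi \cite{Ka} recently obtained \eqref{typeI} for solutions that are well approximated by explicit profiles, and records the general question as open. The ODE blow-up itself is stable in this range \cite{DS,Os}, and the Type~II solutions of \cite{KST,Co} concern $p\ge p_S$.

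One may therefore ask whether $p_c$ is a true threshold or only a limitation of the method. We prove that for the class of systems \eqref{gen} it is a true threshold. As soon as $p>p_c$, an arbitrarily small perturbation $G$ can produce Type~II blow-up at a non-characteristic point, and every power of $\tau$ between the conjectured and the known bound on $\mathcal I$ occurs.

\subsection{Outline of the proof}

We put the singular point at $(x,t)=(0,T)$ and use the variables $X=(\tau,x)\in\R^d$, where $\tau=T-t$ and $d=n+1$. Let $g=\mathrm{diag}(-1,1,\dots,1)$ and $\square=-\partial_\tau^2+\Delta$. For a map $v$ with values in a Euclidean space, its \emph{Gram matrix} is
\[
\Gr[v]=(\partial_\mu v\cdot\partial_\nu v)_{0\le\mu,\nu\le n}.
\]
For a field $M$ of symmetric matrices, we write $\tr_gM=\tr(gM)$ and $(\dv_gM)_\nu=-\partial_\tau M_{0\nu}+\sum_{j\ge1}\partial_jM_{j\nu}$.

Suppose that $|u|$ has size $\tau^{-\sigma}$ with $\sigma>\frac2{p-1}$. The natural frequency $m=|u|^{(p-1)/2}$ is then much larger than $1/\tau$, so we expect $u$ to oscillate rapidly. In that regime the virial identity reduces to $\tr_g\Gr[u]\approx|u|^{p+1}$. Conservation of energy and momentum becomes the \emph{linear} equation
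\begin{equation}\label{lin}
\dv_g\big(M-c_p(\tr_gM)\,g\big)=0,\qquad c_p=\frac12-\frac1{p+1},
\end{equation}
for $M\approx\Gr[u]$. This equation has no preferred degree of homogeneity.

The first step is to find, for every $\gamma\in(0,1)$, a positive definite solution of \eqref{lin} with $\tr_gM>0$ which is homogeneous of degree $-n-\gamma$ in a cone wider than the light cone. It describes an energy of size $\tau^{-\gamma}$, supplied through a thin layer around the light cone. Such a growth can exceed the ODE rate exactly when $p>p_c$.

The second step realizes this tensor, up to an explicit lower-order correction, as the exact Gram matrix of a map $u$. We build $u$ mainly from plane waves which solve $\square v+m^2v=0$ with $m$ frozen. As a result, the error $\square u+|u|^{p-1}u$ is of lower order than $|u|^p$, and it is orthogonal to $u$ and to all $\partial_\mu u$.

The third step writes this error as $-\nabla G(u)$. For $G$ to be small, distinct sheets of the image of $u$ must stay far apart compared with the size of the error. We achieve this by encoding the position $X$, digit by digit, in the relative phases of some of the plane waves.

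The order of these steps (quadratic densities, then the field through Nash's theorem, then the potential) is due to Tao \cite{Tao}. So is the idea of using radial densities that concentrate near the light cone. He obtained in this way a discretely self-similar solution of a defocusing energy-supercritical system. That solution has the scale-invariant size, it is defined by a map on a compact quotient of the cone, and its potential is not required to be close to a pure power. Here the rate is anomalous, the number of oscillations tends to infinity, and the potential is perturbative. The oscillating building blocks go back to Nash \cite{N1}. Rapid phases are also central to the defocusing supercritical blow-up of Shao, Wei and Zhang \cite{SWZ}.

\subsection{Main results}

We write $A\asymp B$ when $A/B$ lies between two positive constants.

\begin{thm}[Blow-up faster than the ODE rate]\label{t1}
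Let $n\ge2$ and $k\ge2$ be integers. There is $N=N(n,k)$ with the following property. Assume \eqref{range}, let $\varepsilon>0$, and let
\begin{equation}\label{sigma}
\frac2{p-1}<\sigma<\frac{n+1}{p+1}.
\end{equation}
Then there exist $T>0$, $\delta_0\in(0,1)$, $q\in(1,p)$, two potentials $G_1,G_2:\R^N\to\R$, and a $C^\infty$ map
\[
u:\ \mathcal C=\{0\le t<T,\ \delta_0|x|\le T-t\}\longrightarrow\R^N
\]
such that the following holds.
\begin{itemize}
\item[i)] $G_1$ is $C^\infty$, vanishes for $|z|\le1$, and satisfies $|D^jG_1(z)|\le\varepsilon|z|^{q+1-j}$ for $0\le j\le k$. Moreover, $G_2(z)=|z|^{p+1}\Gamma(z/|z|)$ with $\|\Gamma\|_{C^k(\R^N)}\le\varepsilon$.
\item[ii)] The map $u$ solves the equation in \eqref{gen} on $\mathcal C$, both for $G=G_1$ and for $G=G_2$.
\item[iii)] There is a smooth positive function $\Phi$ on $\{|y|\le1/\delta_0\}$ such that, on $\mathcal C$,
\[
|u(x,t)|=(T-t)^{-\sigma}\,\Phi\Big(\frac x{T-t}\Big),\qquad
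|\partial_tu|\asymp|\nabla u|\asymp(T-t)^{-\sigma\frac{p+1}2}.
\]
\item[iv)] In $\{\delta_0|x|<T-t\}$, the map $u$ coincides with the maximal solution of \eqref{gen} for some data in $C_c^\infty(\R^n;\R^N)$. For this solution $T(0)=T$, and $0$ is a non-characteristic point.
\end{itemize}
\end{thm}

\begin{nb}
The interval \eqref{sigma} is non-empty if and only if $p>p_c$. By iii), each term in \eqref{typeI} tends to infinity like a power of $T-t$, and
\[
\mathcal I(t)\asymp(T-t)^{n+1-\sigma(p+1)} .
\]
As $\sigma$ varies, the exponent takes every value in $\big(0,n-1-\frac4{p-1}\big)$. To our knowledge, these are the first examples of Type~II blow-up at a non-characteristic point for a focusing, energy-subcritical wave equation or system with a power-like nonlinearity.
\end{nb}

\begin{nb}\label{barrier}
The proof shows that, for all scalar functions $a^\mu$ and $b$,
\[
\big(\square u+|u|^{p-1}u\big)\cdot\Big(\sum_\mu a^\mu\partial_\mu u+bu\Big)=0 .
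\]
Hence $u$ satisfies exactly every identity obtained from the \emph{unperturbed} equation with such a multiplier. This includes the weighted energy, virial, dilation and Pohozaev identities, centered at any vertex, on which the rate estimates quoted above rest. Combined with Sobolev inequalities and covering arguments, these identities therefore cannot prove the conjecture of \cite{HZ25} at all non-characteristic points.
\end{nb}

\begin{nb}
Theorem \ref{t1} does not decide the case $N=1$, nor the case $G=0$ for any $N$. The potentials depend on $\sigma$, and the slope $\delta_0$ is close to $1$. We do not claim that the solutions are stable, or that $T$ is their first blow-up time.
\end{nb}

The next result shows that the range \eqref{sigma} cannot be enlarged, except possibly at its endpoint. It is a version for systems of known estimates \cite{AM,KSV,HZ13}. We include its short proof so that the upper and lower bounds concern the same class.

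\begin{thm}[Upper bound]\label{t2}
Let $n\ge2$ and $p>1$, and let $G$ satisfy {\rm(H1)} or {\rm(H2)}. Let $u$ be a $C^2$ solution of \eqref{gen} on $\{0\le t<T,\ |x|\le T-t\}$. Then, for every $\alpha>\max\big(0,\frac2{p-1}-\frac{n-1}2\big)$,
\begin{equation}\label{upper}
\int_0^T\!\!\int_{|x|<T-t}\big((T-t)^2-|x|^2\big)^\alpha|u|^{p+1}\dd x\dd t<\infty .
\end{equation}
In particular, if $|u|\ge c\,(T-t)^{-\sigma}$ for $|x|\le\frac{T-t}2$, with $c>0$, then
\begin{equation}\label{sigmastar}
\sigma\le\max\Big(\frac2{p-1},\frac{n+1}{p+1}\Big).
\end{equation}
\end{thm}

\begin{nb}
By Theorem \ref{t1} and the ODE solution, for every $1<p<p_S$ the right-hand side of \eqref{sigmastar} is the exact supremum of the blow-up exponents at non-characteristic points, over all $N$ and all $G$ satisfying (H1) or (H2). It equals the ODE exponent if and only if $p\le p_c$.
\end{nb}

In Sections \ref{s2}--\ref{s4}, constants depend only on $n,p,\sigma,k$, and on the order of differentiation when this is indicated. We denote by $D$ the derivative in all variables and by $e_0,\dots,e_n$ the standard basis of $\R^d$. Dots, norms, balls and positivity of matrices are Euclidean, and $\C^J$ is identified with $\R^{2J}$. We set $g(\xi,\xi')=\xi^Tg\xi'$, $\K_R=\{|x|<R\tau\}$, and
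\begin{equation}\label{param}
\gamma=\sigma(p+1)-n,\qquad\beta=\sigma\frac{p-1}2-1 .
\end{equation}
Under \eqref{range} and \eqref{sigma}, we have $0<\gamma<1$ and $\beta>0$.

The paper is organized as follows. Section \ref{section2} solves \eqref{lin}, and Section \ref{s3} constructs the oscillating map. Theorems \ref{t1} and \ref{t2} are proved in Sections \ref{s4} and \ref{s5}. The appendix contains two standard tools.

\section{A self-similar stress tensor with an anomalous exponent}\label{s2}\label{section2}

The aim of this section is the following result.

\begin{prop}\label{ptensor}
Let $p>1$ and $0<\gamma<1$. There exist $R>1$ and a smooth field $M^0$ of positive definite symmetric matrices on $\K_R$, homogeneous of degree $-n-\gamma$, such that
\[
P:=\tr_gM^0>0,\qquad\dv_g(M^0-c_pPg)=0 .
\]
\end{prop}

We first construct a radial solution, which is degenerate and singular on the axis $x=0$. We then remove both defects by averaging over Lorentz transformations. The last subsection derives from $M^0$ the modulus and the Gram matrix of the solution.

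\subsection{A radial solution}

\begin{lem}\label{lode}
Let $K=\frac{(n-1)(p-1)}2$. There exist $y_1>1$ and functions $U,V,W$, continuous on $[0,y_1]$ and smooth on $(0,y_1]$, such that $U(0)=V(0)$ and, on $(0,y_1]$,
\begin{align}
\big((1-y)U+(1+y)W\big)'&=\gamma(U-W)-KW/y,\label{ode1}\\
\big((1+y)V+(1-y)W\big)'&=\gamma(W-V)-KW/y,\label{ode2}\\
U,V,W>0,\qquad&(p+1)^2W^2<4UV.\label{odepos}
\end{align}
\end{lem}

\begin{proof}
Let $\theta\in(0,1)$ be small, and set $y_1=1+\theta/2$ and $U(y)=(1+\theta-y)^{-1-\gamma}$. Since $(1+\theta-y)U'=(1+\gamma)U$, equation \eqref{ode1} becomes
\[
((1+y)W)'+(\gamma+K/y)W=\theta U'.
\]
We take the solution
\[
W(y)=\frac\theta{1+y}\int_0^yU'(z)\exp\Big(-\int_z^y\frac{\gamma+K/s}{1+s}\dd s\Big)\dd z .
\]
Bernoulli's inequality gives $U(0)/U(y)\ge1-2y$. Hence, for $y>0$,
\begin{equation}\label{Wbound}
0<W\le\theta\big(U(y)-U(0)\big)\le2\theta y\,U .
\end{equation}

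In terms of $Z=(1+y)V+(1-y)W$, equation \eqref{ode2} reads
\[
\big((1+y)^\gamma Z\big)'=(1+y)^\gamma\Big(\frac{2\gamma}{1+y}-\frac Ky\Big)W .
\]
We solve it with $Z(0)=U(0)$, which defines $V$ and gives $V(0)=U(0)$. By \eqref{Wbound}, the right-hand side is $O(\theta U)$, and $\int_0^{y_1}\theta U\le C\theta^{1-\gamma}$. On $[0,y_1]$ we have $|1-y|\le1+\theta-y$, so $|1-y|W\le C\theta^{1-\gamma}$ as well. Here $C$ does not depend on $\theta$. Therefore
\[
V=(1+y)^{-1-\gamma}+O(\theta^{1-\gamma}),\qquad W^2\le C\theta^2U^2\le C\theta^{1-\gamma}U .
\]
Since $\gamma<1$, \eqref{odepos} holds for $\theta$ small.
\end{proof}

For $X\in\K_{y_1}$ with $x\ne0$, let $r=|x|$, $y=r/\tau$, $e_r=(0,x/r)$ and $e_\pm=e_0\pm e_r$. Define
\begin{equation}\label{M1}
M^1=r^{1-n}\tau^{-1-\gamma}\Big[U\,e_-\otimes e_-+V\,e_+\otimes e_++(p+1)W\,(e_r\otimes e_r-e_0\otimes e_0)\Big].
\end{equation}
This field is locally integrable and homogeneous of degree $-n-\gamma$. In the plane spanned by $e_0$ and $e_r$, the bracket has trace $2(U+V)>0$ and determinant $4UV-(p+1)^2W^2>0$. Thus $M^1$ is positive definite on this plane, and it vanishes on the orthogonal complement. Moreover,
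\begin{equation}\label{trM1}
\tr_gM^1=2(p+1)\,r^{1-n}\tau^{-1-\gamma}\,W>0 .
\end{equation}

\begin{lem}\label{ldiv}
The field $\Theta=M^1-c_p(\tr_gM^1)g$ satisfies $\dv_g\Theta=0$ in $\K_{y_1}$ in the sense of distributions.
\end{lem}

\begin{proof}
We have $2(p+1)c_p=p-1$. Up to the factor $r^{1-n}\tau^{-1-\gamma}$, the components $\Theta_{00}$, $\Theta_{0r}$, $\Theta_{rr}$ are therefore
\[
\phi_0=U+V-2W,\qquad\phi_1=V-U,\qquad\phi_2=U+V+2W,
\]
and the eigenvalue $\Theta_\perp$ in the angular directions is $-(p-1)W$. For $r>0$, the equation $\dv_g\Theta=0$ means
\[
\partial_\tau(r^{n-1}\Theta_{00})=\partial_r(r^{n-1}\Theta_{0r}),\qquad
\partial_\tau(r^{n-1}\Theta_{0r})=\partial_r(r^{n-1}\Theta_{rr})-(n-1)r^{n-2}\Theta_\perp .
\]
In the variable $y$ this is
\[
(\phi_1+y\phi_0)'=-\gamma\phi_0,\qquad(\phi_2+y\phi_1)'=-\gamma\phi_1-2KW/y .
\]
The difference and the sum of these two equations are \eqref{ode1} and \eqref{ode2}.

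It remains to check that the axis carries no source. Against a test function $\varphi$, the fluxes through the cylinder $r=r_0$ are
\[
\int\!\!\int_{S^{n-1}}\tau^{-1-\gamma}\phi_1\Big(\frac{r_0}\tau\Big)\varphi(\tau,r_0\hat x)\dd\hat x\dd\tau,\qquad
\int\!\!\int_{S^{n-1}}\tau^{-1-\gamma}\phi_2\Big(\frac{r_0}\tau\Big)\hat x\,\varphi(\tau,r_0\hat x)\dd\hat x\dd\tau .
\]
Both tend to $0$ with $r_0$, because $\phi_1(0)=0$ and $\int_{S^{n-1}}\hat x\dd\hat x=0$.
\end{proof}

\subsection{Proof of Proposition \ref{ptensor}}

Fix $R\in(1,y_1)$. Let $\varphi\ge0$ be a smooth compactly supported function on the connected Lorentz group, positive near the identity. We take its support so small that each $\Lambda$ in it maps $\K_R$ into $\K_{y_1}$, and maps $\K_R\cap\{|x|\ge\tau/2\}$ into $\{|x|\ge\tau/4\}$. With $\mathrm d\Lambda$ the Haar measure, which is bi-invariant, set
\[
M^0(X)=\int\Lambda^TM^1(\Lambda X)\Lambda\ \varphi(\Lambda)\dd\Lambda,\qquad X\in\K_R .
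\]
Equation \eqref{lin} is linear and Lorentz invariant. So $M^0$ solves it by Lemma \ref{ldiv}, and $M^0$ is homogeneous of degree $-n-\gamma$.

The field $M^0$ is clearly smooth where $|x|>\tau/2$. For $|x|<\tau$, write $X=s\Lambda_Xe_0$, where $s=\sqrt{\tau^2-|x|^2}$ and the boost $\Lambda_X$ depends smoothly on $X$. A change of variable gives
\[
M^0(X)=s^{-n-\gamma}(\Lambda_X^{-1})^T\Big[\int\Lambda^TM^1(\Lambda e_0)\Lambda\ \varphi(\Lambda\Lambda_X^{-1})\dd\Lambda\Big]\Lambda_X^{-1}.
\]
The map $\Lambda\mapsto M^1(\Lambda e_0)$ is locally integrable, since $r^{1-n}$ is locally integrable on the unit hyperboloid. Hence $M^0$ is smooth in this region too.

For a given $X$, the point $\Lambda X$ is off the axis for almost every $\Lambda$. So $P>0$ by \eqref{trM1}, and $M^0\ge0$. Suppose that $v^TM^0(X)v=0$. Then $\Lambda v\in\ker M^1(\Lambda X)$ for almost every $\Lambda$ near the identity. In particular $(\Lambda v)_0=0$ for these $\Lambda$, and by continuity for all $\Lambda$ near the identity. Taking the identity and small boosts in each direction gives $v=0$. \qed

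\subsection{The modulus and the Gram matrix of the solution}

From now on $\gamma$ is given by \eqref{param}. On $\K_R$ we define
\begin{equation}\label{defAM}
A=P^{\frac1{p+1}},\qquad M=M^0+\frac{n-1}{4n}D^2(A^2)+\frac1{4n}\square(A^2)\,g .
\end{equation}
The function $A$ is positive and homogeneous of degree $-\sigma$. The correction to $M^0$ is the usual conformal improvement of the stress tensor. It makes the virial identity exact.

\begin{lem}\label{lorth}
Let $u$ be a smooth map on an open subset of $\K_R$ with $|u|=A$ and $\Gr[u]=M$. Then $E=\square u+|u|^{p-1}u$ is orthogonal to $u$ and to every $\partial_\nu u$.
\end{lem}

\begin{proof}
We have $\tr_gM=A^{p+1}+\frac12\square(A^2)$. Hence
\[
u\cdot E=\tfrac12\square|u|^2-\tr_g\Gr[u]+|u|^{p+1}=0 .
\]
Next, $E\cdot\partial_\nu u$ is the $\nu$-th component of the divergence $\dv_g$ of
\[
\Gr[u]-\Big(\frac12\tr_g\Gr[u]-\frac{|u|^{p+1}}{p+1}\Big)g=(M^0-c_pPg)+\frac{n-1}{4n}\Big(D^2(A^2)-\square(A^2)g\Big).
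\]
The first term on the right is divergence free by Proposition \ref{ptensor}, and the second is identically so.
\end{proof}

We look for $u$ in the form $u=A\omega$ with $|\omega|=1$. Then $\Gr[u]=A^2\Gr[\omega]+DA\otimes DA$, so we need $\Gr[\omega]=h$, where
\begin{equation}\label{defh}
h:=A^{-2}(M-DA\otimes DA)=m^2\hat h+h',\qquad m=A^{\frac{p-1}2},\qquad\hat h=M^0/P .
\end{equation}
Here $m$, $\hat h$ and $h'$ are smooth and homogeneous of degrees $-1-\beta$, $0$ and $-2$. The matrix $\hat h$ is positive definite, and $\tr_g\hat h=1$. Since $\beta>0$, the term $m^2\hat h$ dominates as $\tau\to0$. This is where the condition $\sigma>\frac2{p-1}$ enters.

\section{An oscillating map with prescribed Gram matrix}\label{s3}

Fix $1<R_0<R_1<R_2<R$. On $\K_{R_2}$, the matrix $\hat h$ is uniformly positive, and each derivative of the homogeneous functions above costs a factor $C/\tau$. We use a small parameter and two lengths,
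\[
\eta=\tau^{\beta/2},\qquad b=\tau\eta,\qquad\lambda=\tau\eta^2\asymp1/m .
\]
Thus $\lambda$ is the wavelength, and $b$ is the scale on which we freeze the coefficients. We also set
\[
\kappa=\frac1{6k},\qquad L=12kd,\qquad\Omega=\K_{R_1}\cap\{\tau<\tau_1\}.
\]

\begin{prop}\label{pmap}
There is $N=N(n,k)$ such that, for $\tau_1$ small enough, there exists a smooth map $\omega:\Omega\to S^{N-1}$ with
\begin{align}
&\Gr[\omega]=h\asymp\lambda^{-2}\,\mathrm{Id},\qquad|D^j\omega|\le C\lambda^{-j}\quad(j\le k+2),\label{m1}\\
&|D^j(\square\omega+m^2\omega)|\le C\eta^{1/3}\lambda^{-2-j}\quad(j\le k),\label{m2}\\
&|\omega(X)-\omega(X')|\ge c_0\min\Big(\frac{|X-X'|}{\lambda(X)},\ \eta(X)^\kappa\Big)\quad(X,X'\in\Omega),\label{m3}
\end{align}
for some $c_0>0$.
\end{prop}

The proof has three parts.
\begin{itemize}
\item We cut $\Omega$ into cells of size $b$, on which $h$ is almost constant.
\item On each cell, we realize the constant part by plane waves and the remainder by a map of small amplitude.
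\item We assemble these maps and check \eqref{m1}--\eqref{m3}.
\end{itemize}
The constants do not depend on $\tau_1$, which we decrease whenever needed.

\subsection{Decomposition into cells}

Apply Lemma \ref{lcover} to $\Omega$ with the radius function $b$. We obtain points $X_1,X_2,\dots$, ordered by decreasing $\tau$, and functions $\chi_i$ supported in $B_i=B(X_i,b_i)$, with $\sum\chi_i^2=1$ on $\Omega$. A subscript $i$ on $\tau,\eta,b,\lambda,m,\hat h$ denotes the value at $X_i$. The indices are split into $N_0=N_0(n)$ classes, and the balls of one class are disjoint. For $\tau_1$ small, $B(X_i,2b_i)\subset\K_{R_2}$.

By a volume count, at most $Cs^{-\beta d/2}$ of the points $X_i$ have $\tau_i\in[s,2s]$. Summing over dyadic $s$ gives
\begin{equation}\label{count}
i\le C\eta_i^{-d}.
\end{equation}

Set $h^*=h-\sum_iD\chi_i\otimes D\chi_i$. We have $b/\tau=\lambda/b=\eta$. Therefore \eqref{defh} gives, on $B(X_i,2b_i)$ and for all $j\ge0$,
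\begin{equation}\label{frozen}
\big|D^j(m_i^{-2}h^*-\hat h_i)\big|\le C_j\,\eta_i\,b_i^{-j}.
\end{equation}

\subsection{The map on one cell}\label{sscell}

\emph{Step 1: a corrector of small amplitude.}
Let $\mathbf n$ range over the vectors $e_\mu$ and $e_\mu+e_\nu$ with $\mu<\nu$. On $\mathbb T^d=\R^d/(2\pi\mathbb Z)^d$, define
\[
w^0(Z)=(d(n-1))^{-1/2}\big(e^{\ii\,\mathbf n\cdot Z}\big)_{\mathbf n}\in\R^{N'},\qquad N'=d(d+1).
\]
The vectors $\mathbf n$ span $\R^d$, and the matrices $\mathbf n\otimes\mathbf n$ span the symmetric matrices. Hence $w^0$ is free in the sense of Lemma \ref{lnash}. Its Gram matrix $H_0$ is constant, with all diagonal entries equal to $\frac1{n-1}$, so that $\tr_gH_0=1$.

Fix $\psi\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$, and regard
\[
f_i(Z)=\eta_i^{-2/3}\,\psi(Z)\big(m_i^{-2}h^*(X_i+b_iZ)-\hat h_i\big)
\]
as a field on $\mathbb T^d$. By \eqref{frozen}, $\|f_i\|_{C^{k+3}}\le C\eta_i^{1/3}$. For $\tau_1$ small, Lemma \ref{lnash} gives smooth maps $w_i$ with $\Gr[w_i]=H_0+f_i$ and $\|w_i\|_{C^{k+2}}\le C$.

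The map $\Psi(w)=(N')^{-1/2}\big(e^{\ii\sqrt{N'}w_l}\big)_{l\le N'}$ is an isometric immersion of $\R^{N'}$ into the unit sphere of $\C^{N'}$, with bounded derivatives of every order. Put
\[
v_i''(X)=\Psi\Big(m_ib_i\,w_i\Big(\frac{X-X_i}{b_i}\Big)\Big).
\]
Since $b_i\ge\lambda_i$, we obtain on $B_i$
\begin{equation}\label{corr}
|v_i''|=1,\qquad\eta_i^{2/3}\Gr[v_i'']=\eta_i^{2/3}m_i^2H_0+h^*-m_i^2\hat h_i,\qquad|D^jv_i''|\le C\lambda_i^{-j}\quad(j\le k+2).
\end{equation}

\medskip\noindent\emph{Step 2: plane waves.}
Let
\[
H_i=\frac{\hat h_i-\eta_i^{2/3}H_0}{1-\eta_i^{2/3}} .
\]
Then $\tr_gH_i=1$, and $H_i\asymp\mathrm{Id}$ for $\tau_1$ small. We construct a map $v_i'$ whose complex components have the form
\begin{equation}\label{plane}
a\,\exp\ii\big(m_i\,\xi\cdot(X-X_i)+\vartheta\big),\qquad a>0,\quad g(\xi,\xi)=1,\quad|\xi|\le C .
\end{equation}
There are three groups of components.

(a) \emph{Components that identify the cell.} Choose inductively $\vartheta_1,\vartheta_2,\dots\in[0,1]^L$, with $\vartheta_{i'}$ outside the cubes of center $\vartheta_i$ and side $\frac12i^{-2/L}$ for all $i<i'$. This is possible because these cubes have total volume at most $2^{-L}\sum i^{-2}<1$. By \eqref{count} and $2d/L=\kappa$, there is $c>0$ such that
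\begin{equation}\label{labels}
|\vartheta_i-\vartheta_{i'}|\ge\tfrac14\,i^{-2/L}\ge c\,\eta_i^\kappa\qquad\text{for all }i'\ne i .
\end{equation}
We take $L+1$ components with $\xi=e_1$. Their phases $\vartheta$ are $0$ and the $L$ coordinates of $\vartheta_i$.

(b) \emph{Components that identify the position in the cell.} For each $\mu\in\{0,\dots,n\}$, fix $\mu'\in\{1,2\}\setminus\{\mu\}$. For each $\mu$ and each $l\in\{0,\dots,L+1\}$, we take two components with $\vartheta=0$ and
\[
\xi=\sqrt{1-g_{\mu\mu}s^2}\;e_{\mu'}\pm s\,e_\mu,\qquad s=\tfrac12\eta_i^{l/L}.
\]
All components of (a) and (b) have the same amplitude $a_0$. The quotient of the two components in the pair $(\mu,l)$ is then
\begin{equation}\label{quot}
\exp\big(\ii\,\eta_i^{l/L}\,m_i\,(X-X_i)_\mu\big).
\end{equation}

(c) \emph{Components that complete the Gram matrix.} Groups (a) and (b) contain $J_0=L+1+2d(L+2)$ components. We fix $a_0>0$, independent of $i$, so small that
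\[
H_i':=H_i-a_0^2\sum_{\rm(a),(b)}\xi\otimes\xi\ \ge\ \tfrac12H_i,\qquad t_*:=\tr_gH_i'=1-J_0a_0^2\ge\tfrac12 .
\]
Let $Q=(H_i')^{1/2}$, and let $(o_\mu)$ be an orthonormal basis of eigenvectors of the symmetric matrix $QgQ$, whose trace is $t_*$. For each of the $2^d$ choices of signs, we take a component with
\[
\xi=t_*^{-1/2}\,Q\sum_\mu\pm o_\mu,\qquad a^2=2^{-d}t_*,\qquad\vartheta=0 .
\]
Then $g(\xi,\xi)=1$. Summing over the signs gives $\sum a^2\xi\otimes\xi=Q^2=H_i'$ and $\sum a^2=t_*$.

Together, the three groups satisfy
\begin{equation}\label{pw}
|v_i'|=1,\qquad\Gr[v_i']=m_i^2H_i,\qquad\square v_i'+m_i^2v_i'=0,\qquad|D^jv_i'|\le C_j\lambda_i^{-j}.
\end{equation}

\medskip\noindent\emph{Step 3: the local map.}
Define
\[
v_i=\Big(\big(1-\eta_i^{2/3}\big)^{1/2}v_i',\ \eta_i^{1/3}v_i''\Big)\in\C^{J_0+2^d+N'} .
\]
By \eqref{corr} and \eqref{pw}, we have on $B_i$
\begin{equation}\label{local}
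|v_i|=1,\qquad\Gr[v_i]=h^*,\qquad|D^j(\square v_i+m_i^2v_i)|\le C\eta_i^{1/3}\lambda_i^{-2-j}\quad(j\le k),
\end{equation}
and $|D^jv_i|\le C\lambda_i^{-j}$ for $j\le k+2$.

\subsection{Proof of Proposition \ref{pmap}}

Let $\omega$ consist of $N_0$ blocks, one for each class. The block of a class is $\sum\chi_iv_i$, summed over the indices in that class. At each point, at most one term of this sum is non-zero. Thus $\omega$ is smooth and takes values in $\R^N$, where $N=2N_0(J_0+2^d+N')$ depends only on $n$ and $k$.

\medskip\noindent\emph{Proof of \eqref{m1}.} On $\Omega$ we have $|\omega|^2=\sum\chi_i^2=1$. Since $v_i\cdot\partial_\mu v_i=0$,
\[
\Gr[\omega]=\sum_i\big(\chi_i^2\,h^*+D\chi_i\otimes D\chi_i\big)=h .
\]
The comparison $h\asymp\lambda^{-2}\mathrm{Id}$ follows from \eqref{defh} for $\tau_1$ small. The derivative bounds follow from those on $v_i$ and $\chi_i$.

\medskip\noindent\emph{Proof of \eqref{m2}.} We write
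\[
(\square+m^2)(\chi_iv_i)=\chi_i(\square+m_i^2)v_i+(m^2-m_i^2)\chi_iv_i+2g(D\chi_i,Dv_i)+(\square\chi_i)v_i .
\]
The first term is controlled by \eqref{local}. The other three are $O(\eta_i\lambda_i^{-2})$, and each of their first $k$ derivatives costs a factor $C\lambda_i^{-1}$.

\medskip\noindent\emph{Proof of \eqref{m3}.} Let $\delta=|\omega(X)-\omega(X')|$. We may assume that $\delta<\frac12N_0^{-1/2}$. Choose $i$ with $\chi_i(X)\ge N_0^{-1/2}$, and note that $\eta_i\asymp\eta(X)$ and $m_i\asymp1/\lambda(X)$. The corresponding block of $\omega(X')$ is non-zero, so it equals $\chi_{i'}(X')v_{i'}(X')$ for some $i'$. Normalizing the two blocks gives
\[
|v_i(X)-v_{i'}(X')|\le C\delta .
\]
The components of groups (a) and (b) in $v_i$ and $v_{i'}$ have modulus between $a_0/2$ and $a_0$. Hence the quotient of any two of them changes by at most $C\delta$ when we pass from $v_i(X)$ to $v_{i'}(X')$.

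If $i'\ne i$, the quotients in group (a) give $|\vartheta_i-\vartheta_{i'}|\le C\delta$. Then \eqref{labels} gives $\eta_i^\kappa\le C\delta$.

If $i'=i$, choose $\mu$ maximizing $Y=m_i|X_\mu-X_\mu'|$. For $\tau_1$ small we have $Y\le2m_ib_i\le\eta_i^{-(L+1)/L}$. Let $l\in\{0,\dots,L+1\}$ be the smallest integer with $\eta_i^{l/L}Y\le1$. By minimality, $\eta_i^{l/L}Y\ge\min(Y,\eta_i^{1/L})$. Using \eqref{quot} and $1/L\le\kappa$, we get
\[
C\delta\ge\big|\exp(\ii\,\eta_i^{l/L}Y)-1\big|\ge\tfrac12\,\eta_i^{l/L}Y\ge\tfrac12\min(Y,\eta_i^\kappa).
\]
Since $Y\asymp|X-X'|/\lambda(X)$, this proves \eqref{m3}. \qed

\section{Proof of Theorem \ref{t1}}\label{s4}

Fix $\tau_1$ and $\omega$ as in Proposition \ref{pmap}, and set $u=A\omega$ on $\Omega$. Then $|u|=A$ and $\Gr[u]=M$. Define the normalized error
\begin{equation}\label{res}
\Res=-A^{-p}\big(\square u+|u|^{p-1}u\big)
=-m^{-2}\Big(\square\omega+m^2\omega+\frac{2g(DA,D\omega)}A+\frac{\square A}A\,\omega\Big).
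\end{equation}
By Lemma \ref{lorth}, \eqref{m1} and \eqref{m2},
\begin{equation}\label{resprop}
\Res\cdot\omega=0,\qquad\Res\cdot\partial_\mu\omega=0,\qquad|D^j\Res|\le C\eta^{1/3}\lambda^{-j}\quad(j\le k).
\end{equation}
We work on
\[
\Omega_0=\{|x|\le R_0\tau,\ 0<\tau\le T\},
\]
where $T\le\tau_1/2$ is small. The constants below do not depend on $T$. We first write $\Res$ as a gradient along the image of $\omega$, and then define $G_1$ and $G_2$.

\subsection{The error as a gradient}

We use a new covering in this section, and the index $i$ now refers to it. Apply Lemma \ref{lcover} to $\Omega_0$ with the radius function $\varrho=c_1\lambda\eta^\kappa$. Denote the points by $X_i$, and the squares of the cut-off functions by $\zeta_i$. Thus $\sum\zeta_i=1$ on $\Omega_0$. Set
\[
z_i=\omega(X_i),\qquad r_i=\tfrac15c_0\,\eta_i^\kappa .
\]
By \eqref{m1}, we can fix $c_1\in(0,1]$ so small that
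\begin{equation}\label{forward}
\omega\big(B(X_i,\varrho_i)\big)\subset B(z_i,r_i).
\end{equation}
In the other direction, \eqref{m3} gives
\begin{equation}\label{backward}
X\in\Omega,\quad|\omega(X)-z_i|\le4r_i\quad\Longrightarrow\quad|X-X_i|\le\eta_i^\kappa\lambda_i .
\end{equation}

\begin{lem}\label{lgamma}
For $T$ small, there are functions $\Gamma_i\in C_c^\infty(B(z_i,2r_i))$ such that $\|\Gamma_i\|_{C^k}\le C\eta_i^{1/6}$ and
\begin{equation}\label{gammai}
\Gamma_i(\omega(X))=0,\qquad\nabla\Gamma_i(\omega(X))=\zeta_i(X)\Res(X)\qquad\text{for all }X\in\Omega .
\end{equation}
Moreover, each point of $\R^N$ lies in at most $C$ of the balls $B(z_i,2r_i)$.
\end{lem}

\begin{proof}
For $T$ small, $B(X_i,\lambda_i)\subset\Omega$. By \eqref{m1}, the maps $\omega_i(Y)=\omega(X_i+\lambda_iY)$ are bounded in $C^{k+2}(B(0,1))$, and $\Gr[\omega_i]\asymp\mathrm{Id}$. Let $\Pi_i=\Gr[\omega_i](0)^{-1}D\omega_i(0)^T$. The map $Y\mapsto\Pi_i(\omega_i(Y)-z_i)$ has differential $\mathrm{Id}$ at $0$. By the inverse function theorem, it has a smooth local inverse, on a ball and with $C^k$ bounds that are independent of $i$. We compose this inverse with $z\mapsto\Pi_i(z-z_i)$ and return to the variable $X$. For $T$ small, this gives smooth maps $\pi_i:B(z_i,2r_i)\to B(X_i,\lambda_i)$ with
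\[
|D^j\pi_i|\le C\lambda_i\quad(1\le j\le k),
\]
such that $\pi_i(\omega(X))=X$ whenever $\omega(X)\in B(z_i,2r_i)$ and $|X-X_i|\le\eta_i^\kappa\lambda_i$. By \eqref{backward}, the second condition follows from the first for every $X\in\Omega$.

Fix $\phi\in C_c^\infty(B(0,2))$ on $\R^N$, equal to $1$ on $B(0,1)$, and define
\[
\Gamma_i(z)=\phi\Big(\frac{z-z_i}{r_i}\Big)\ (\zeta_i\Res)(\pi_i(z))\cdot\big(z-\omega(\pi_i(z))\big).
\]
Each derivative of this expression costs at most a factor $Cr_i^{-1}$. So \eqref{resprop} gives
\[
\|\Gamma_i\|_{C^k}\le C\eta_i^{1/3}r_i^{-k}\le C\eta_i^{1/6}.
\]

Let $X\in\Omega$. If $\omega(X)\notin B(z_i,2r_i)$, then $\zeta_i(X)=0$ by \eqref{forward}, and \eqref{gammai} is trivial. Otherwise $\pi_i(\omega(X))=X$, so the last factor in $\Gamma_i$ vanishes at $z=\omega(X)$. At this point $\Gamma_i=0$ and
\[
\nabla\Gamma_i=\phi\,\zeta_i\,\big(\mathrm{Id}-D\omega\,D\pi_i\big)^T\Res=\phi\,\zeta_i\,\Res,
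\]
because $(D\omega)^T\Res=0$. By \eqref{forward}, $\phi=1$ when $\zeta_i(X)\ne0$. This proves \eqref{gammai}.

Finally, among the balls that contain a given point, let $B(z_i,2r_i)$ be one of largest radius. The center of any other one satisfies $|z_{i'}-z_i|\le4r_i$. Hence $|X_{i'}-X_i|\le\varrho_i/c_1$ by \eqref{backward}. The corresponding balls $B(X_{i'},\varrho_{i'}/8)$ are disjoint and have radii comparable to $\varrho_i$, so their number is bounded.
\end{proof}

\subsection{Conclusion of the proof}

Let $F_i(z)=|z|^{p+1}\Gamma_i(z/|z|)$. Since $\Res\cdot\omega=0$, \eqref{gammai} gives
\begin{equation}\label{Fi}
F_i(u)=0,\qquad\nabla F_i(u)=A^p\zeta_i\Res\qquad\text{on }\Omega .
\end{equation}
We set $\delta_0=1/R_0$ and $t=T-\tau$, so that $\Omega_0$ becomes the set $\mathcal C$.

\medskip\noindent\emph{Proof of i) and ii) for $G_2$.} The supports of the $\Gamma_i$ have bounded overlap, and $\|\Gamma_i\|_{C^k}\to0$. Hence $\Gamma=\sum\Gamma_i$ converges in $C^k(\R^N)$, and $\|\Gamma\|_{C^k}\le CT^{\beta/12}\le\varepsilon$ for $T$ small. Let $G_2(z)=|z|^{p+1}\Gamma(z/|z|)=\sum F_i(z)$. By \eqref{Fi}, $\nabla G_2(u)=A^p\Res$ on $\Omega_0$. In view of \eqref{res}, this says that
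\[
\square u+|u|^{p-1}u+\nabla G_2(u)=0,
\]
which is the equation in \eqref{gen}.

\medskip\noindent\emph{Proof of i) and ii) for $G_1$.} Let $A_i=A(X_i)\asymp\tau_i^{-\sigma}$. Fix $\phi_1\in C_c^\infty((\frac14,4))$ equal to $1$ on $[\frac12,2]$, and set
\[
G_1(z)=\sum_i\phi_1(|z|/A_i)\,F_i(z).
\]
Since $A_i\to\infty$, the sum is locally finite. So $G_1$ is $C^\infty$, and it vanishes for $|z|\le1$ when $T$ is small. On the support of the $i$-th term,
\[
\eta_i^{1/6}=\tau_i^{\beta/12}\le CT^{\beta/24}|z|^{-\beta/(24\sigma)} .
\]
Let $q=p-\frac\beta{24\sigma}$. Then $1<q<p$, because $0<\beta/\sigma<\frac{p-1}2$. Lemma \ref{lgamma} gives
\[
|D^jG_1(z)|\le CT^{\beta/24}|z|^{q+1-j}\qquad(j\le k),
\]
and the constant is at most $\varepsilon$ for $T$ small. On the support of $\zeta_i$ we have $\phi_1(A/A_i)=1$. Hence \eqref{Fi} again gives $\nabla G_1(u)=A^p\Res$ on $\Omega_0$.

\medskip\noindent\emph{Proof of iii).} We have $|u|=A$, so we can take $\Phi(y)=A(1,y)$. Moreover $\Gr[u]=M$, and by \eqref{defAM},
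\[
M^0\asymp\tau^{-\sigma(p+1)}\mathrm{Id},\qquad|M-M^0|\le C\tau^{-2\sigma-2}=C\tau^{2\beta}\,\tau^{-\sigma(p+1)} .
\]
For $T$ small, all diagonal entries of $M$ are therefore comparable to $\tau^{-\sigma(p+1)}$.

\medskip\noindent\emph{Proof of iv).} The map $u$ is smooth near the closed ball $\{t=0,\ |x|\le R_0T\}$. Multiplying $(u,\partial_tu)|_{t=0}$ by a cut-off function, we obtain $C_c^\infty$ data which agree with those of $u$ on this ball. Since $\delta_0<1$, the closed backward light cone of any point with $\delta_0|x|<T-t$ is contained in $\mathcal C$. By uniqueness in light cones, $u$ is the maximal solution in this region, and $T(x)\ge T-\delta_0|x|$. By iii),
\[
\int_{|x|<T-t}|\nabla u(x,t)|^2\dd x\asymp(T-t)^{-\gamma}\longrightarrow\infty ,
\]
which excludes $T(0)>T$. Hence $T(0)=T$, and \eqref{nonchar} holds at $x_0=0$. This completes the proof of Theorem \ref{t1}. The identity in Remark \ref{barrier} is Lemma \ref{lorth}. \qed

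\section{Proof of Theorem \ref{t2}}\label{s5}

Let $F(z)=\frac{|z|^{p+1}}{p+1}+G(z)$ and $\bar\alpha=\alpha+\frac{n-1}2$. The assumption on $\alpha$ gives $\bar\alpha(p-1)>2$. Under either (H1) or (H2), it follows that for some $c>0$,
\begin{equation}\label{coerc}
\mathcal D(z):=\bar\alpha\,z\cdot\nabla F(z)-(2\bar\alpha+2)F(z)\ge c|z|^{p+1}-C .
\end{equation}

We move the vertex slightly into the past. For $s\in(0,T/2)$, let $\tau=T-s-t$ and $\rho=\tau^2-|x|^2$. Then $u$ is $C^2$ on the compact cone $\{|x|\le\tau\le T-s\}$. With $Su=\tau\partial_\tau u+x\cdot\nabla u$, define
\[
J_\mu=\rho^\alpha\Big[g_{\mu\mu}\,\partial_\mu u\cdot(Su+\bar\alpha u)-X_\mu\Big(\tfrac12\tr_g\Gr[u]-F(u)\Big)\Big]-\alpha\bar\alpha\,\rho^{\alpha-1}X_\mu|u|^2 ,
\]
where $(X_0,\dots,X_n)=(\tau,x)$. Using $\square u=-\nabla F(u)$, $S\rho=2\rho$ and $d+2\alpha=2\bar\alpha+2$, we find the weighted dilation identity
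\begin{equation}\label{dil}
\sum_\mu\partial_\mu J_\mu=-\rho^\alpha\,\mathcal D(u)-2\alpha\,\rho^{\alpha-1}|Su+\bar\alpha u|^2 .
\end{equation}

Integrate \eqref{dil} over $\{|x|<\theta\tau,\ \tau'<\tau<T-s\}$, with $\theta<1$. Let $\tau'\to0$ and then $\theta\to1$.
\begin{itemize}
\item The flux through $\tau=\tau'$ is $O\big((\tau')^{n-1+2\alpha}\big)$, so it tends to $0$.
\item The vector $X$ is tangent to the lateral boundary. The lateral flux is therefore $O((1-\theta^2)^\alpha)$ for fixed $s$, and it tends to $0$.
\item On the base $t=0$, we have $|J_0|\le C(1+\rho^{\alpha-1})$. Since $\alpha>0$, the integral of this function is bounded independently of $s$.
\end{itemize}
Together with \eqref{coerc}, this bounds $\iint\rho^\alpha|u|^{p+1}$ over the shifted cone, independently of $s$. Letting $s\to0$, we obtain \eqref{upper} by Fatou's lemma.

If $|u|\ge c(T-t)^{-\sigma}$ for $|x|\le\frac{T-t}2$, then \eqref{upper} forces $\sigma(p+1)<n+1+2\alpha$. Letting $\alpha$ decrease to its lower limit gives \eqref{sigmastar}. \qed

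\appendix
\section{Some elementary lemmas}

The first lemma is a Whitney-type covering.

\begin{lem}\label{lcover}
Let $\varrho=c\,\tau^{1+s}$, with $0<c\le1$ and $s>0$. Let $\Sigma\subset\K_R\cap\{\tau\le\tau_*\}$, where $\tau_*$ is small depending on $s$. Then there are points $X_i\in\Sigma$, with $\varrho_i=\varrho(X_i)$, and non-negative functions $\chi_i\in C_c^\infty(B(X_i,\varrho_i))$ such that:
\begin{itemize}
\item[i)] the balls $B(X_i,\varrho_i/8)$ are disjoint, and only finitely many $X_i$ lie in any set $\{\tau\ge\tau'\}$ with $\tau'>0$;
\item[ii)] the indices split into $N_0(n)$ classes, in each of which the balls $B(X_i,2\varrho_i)$ are disjoint;
\item[iii)] $\sum\chi_i^2=1$ on $\Sigma$, and $|D^j\chi_i|\le C_j\varrho_i^{-j}$.
\end{itemize}
\end{lem}

\begin{proof}
For $\tau_*$ small, $\varrho\le\tau/100$ and $\varrho$ is $\frac1{100}$-Lipschitz on $\{0<\tau\le2\tau_*\}$. Take a maximal family for which the balls $B(X_i,\varrho_i/8)$ are disjoint. The finiteness in i) follows by comparing volumes. By maximality, the balls $B(X_i,\varrho_i/2)$ cover $\Sigma$. If two balls $B(X_i,2\varrho_i)$ meet, their radii differ by a factor of at most $2$. So each of them meets a number of others bounded in terms of $n$, and greedy coloring gives ii).

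Let $\tilde\chi_i\ge0$ be a rescaled bump function, supported in $B(X_i,\varrho_i)$ and equal to $1$ on $B(X_i,\varrho_i/2)$. Let $\Xi\ge\frac12$ be smooth, with $\Xi(r)=r$ for $r\ge1$. Then $\chi_i=\tilde\chi_i\,\Xi\big(\sum\tilde\chi_{i'}^2\big)^{-1/2}$ satisfies iii).
\end{proof}

The second lemma is Nash's perturbation theorem \cite{N2}. We recall G\"unther's proof \cite{Gu}, since we need its uniform estimate.

\begin{lem}\label{lnash}
Let $w^0:\mathbb T^d\to\R^{N'}$ be smooth and \emph{free}, meaning that the vectors $\partial_\mu w^0$ and $\partial_\mu\partial_\nu w^0$ $(\mu\le\nu)$ are linearly independent at each point. Let $j\ge2$. For every smooth symmetric field $f$ with $\|f\|_{C^{j,1/2}}$ small enough, there is a smooth map $w$ such that
\[
\Gr[w]=\Gr[w^0]+f,\qquad\|w-w^0\|_{C^{j,1/2}}\le C\|f\|_{C^{j,1/2}} .
\]
\end{lem}

\begin{proof}
Here $\Delta$ is the Laplacian of $\mathbb T^d$. For a map $v$, set
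\begin{align*}
a_\nu(v)&=-(1-\Delta)^{-1}(\Delta v\cdot\partial_\nu v),\\
b_{\mu\nu}(v)&=(1-\Delta)^{-1}\Big(\partial_\mu v\cdot\partial_\nu v+2\Delta v\cdot\partial_\mu\partial_\nu v-2\sum_l\partial_l\partial_\mu v\cdot\partial_l\partial_\nu v\Big).
\end{align*}
Applying $1-\Delta$ shows that $\Gr[v]_{\mu\nu}=\partial_\mu a_\nu+\partial_\nu a_\mu+b_{\mu\nu}$. Hence $w=w^0+v$ has the required Gram matrix provided that
\[
\partial_\mu w^0\cdot v=-a_\mu(v),\qquad2\,\partial_\mu\partial_\nu w^0\cdot v=b_{\mu\nu}(v)-f_{\mu\nu}.
\]
By freeness, these equations follow from a fixed point equation $v=\mathcal E\,(a(v),b(v)-f)$, where $\mathcal E$ is a smooth matrix field. By the Schauder estimates, $a$ and $b$ are bounded quadratic maps on $C^{j,1/2}$. The contraction principle then gives a unique small solution $v$, with the stated bound.

The translate $v(\cdot+Z)$ solves the same equation with $\mathcal E$ and $f$ translated by $Z$. These data depend smoothly on $Z$ in $C^{j,1/2}$. By the implicit function theorem, so does $v(\cdot+Z)$. Hence $v$ is smooth.
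\end{proof}

\end{document}
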